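\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\II}{{\bf I}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Fs}{\overline{F}^s}
\newcommand{\MN}{M^{\rm N}}
\newcommand{\eps}{\varepsilon}

\parskip \smallskipamount

\title{Necessary and sufficient conditions for the heavy-tailed
asymptotics of the maximum of a modulated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Let $M$ be the maximum of a random walk whose heavy-tailed increments
are modulated by a process $X$, which need not be regenerative. We find
the weakest condition on the conditional mean path which guarantees that
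the tail of $M$ has the Pakes--Veraverbeke form and, for regenerative
$X$, the weakest such condition on the cycle lengths. For uniformly
comparable regularly varying tails we determine the order of
$\PP(M>y\mid X)$ for all $X$ and $y$, and deduce a criterion which is
exact for each individual model. For general subexponential tails, no
criterion of the latter kind can be based on finitely many moments.
\end{abstract}

\section{Introduction}

Suppose that a random walk $S_n=\xi_1+\dots+\xi_n$ has i.i.d.\
increments with mean $-a<0$ and distribution $F$, and that the second
tail $\Fs$ is subexponential (definitions are in
Section~\ref{sec:results}). By the Pakes--Veraverbeke theorem
\cite{Ver}, the maximum $M=\sup_nS_n$ satisfies $\PP(M>y)\sim\Fs(y)/a$.

Now let the distribution of $\xi_n$ be selected by the state $X_n$ of a
modulating process $X$. If $-a$ is the average drift and $C$ the average
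weight of the tails relative to $F$, one expects that
\begin{equation}\label{PV}
  \PP(M>y)\sim\frac Ca\,\Fs(y)\qquad\text{as $y\to\infty$.}
\end{equation}
This can fail, because an unusual stretch of $X$ may itself produce a
high maximum. Our aim is to decide when it holds.

Modulation by a finite Markov chain was treated in \cite{Ar} and
\cite{AS}. In \cite{ASS} and \cite{PZ}, the tail of the supremum of a
regenerative walk was derived from that of its maximum over one cycle.
Foss and Zachary \cite{FZ} proved \eqref{PV} when all the increments are
dominated by one distribution with negative mean, and also when $X$ is
regenerative with short enough cycles. The strongest result known to us
is that of Foss, Konstantopoulos and Zachary \cite[Theorem 2.2]{FKZ}.
There $X$ is regenerative, and the lengths $\tau_0$ and $\tau$ of the
initial and of a typical cycle satisfy
\begin{equation}\label{old}
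  \PP(b\tau_0>n)=o(\Fs(n)),\qquad \PP(b\tau>n)=o(\Fb(n))
\end{equation}
for some nonnegative $b>\kappa$, where $\kappa$ is essentially the
largest conditional drift. An example in \cite{FKZ} shows that this
assumption cannot be dropped. It is nevertheless only sufficient: it
treats every long cycle as though it were spent in the worst state.

We dispense with regeneration and work with the mean path
$A_n=\EE(S_n\mid X)$. Under a uniform integrability assumption, the
condition
\[
  \lim_{r\downarrow0}\ \limsup_{y\to\infty}
  \frac{\PP(\sup_n(A_n+rn)>y)}{\Fs(y)}=0
\]
is necessary and sufficient for \eqref{PV} to hold in all models with
the given means and tail weights (Theorem~\ref{thiff}). For a single
model to which a constant drift is added, the mean path decides
\eqref{PV} at every value of that drift but one. Sufficient conditions
involving a perturbed drift are familiar for additive models, such as
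risk processes with i.i.d.\ claims and general arrivals \cite{ASS} and
queues with independent inputs \cite{AMN,JMZ}, and we borrow this idea
from them.

At the remaining critical drift the fluctuations about the mean path
matter, as was observed for randomly stopped sums in \cite{DFK}. For
uniformly comparable regularly varying tails, of any index $\alpha>1$,
we settle this case too (Theorem~\ref{thexact}). The tool is a two-sided
estimate of $\PP(M>y\mid X)$ by a Gaussian term plus a single-jump term,
valid for every realisation of $X$ (Theorem~\ref{thtwo}). Approximations
of this shape are classical for one sum $S_n$; see \cite{Na,BBY}.
Boundary crossing in ranges where the jump term dominates is studied in
\cite{BB,FPZ}. For other tails we give no exact criterion at the
critical drift. Theorem~\ref{thno} shows that one valid for all
subexponential tails would have to involve the entire distributions of
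the increments.

Section~\ref{sec:results} contains the statements, with examples.
Section~\ref{sec:properties} lists the known facts on which we rely, and
the proofs occupy Section~\ref{sec:proofs}.

\section{The main results}
\label{sec:results}

The process $X=\{X_n\}_{n\ge1}$ takes values in a measurable space
$({\cal X},{\cal B})$, and $\{F_x\}_{x\in\cal X}$ is a measurable family
of distribution functions with finite means $a_x$. Given $X$, the
increments $\xi_n$ are independent and $\xi_n$ has distribution
$F_{X_n}$. We write $\xi^x$ for a random variable with distribution
$F_x$, and $\eta^x=\xi^x-a_x$. Put
\[
  S_n=\sum_{i=1}^n\xi_i,\quad A_n=\sum_{i=1}^na_{X_i},\quad
  M=\sup_{n\ge0}S_n,\quad \mu(y)=\min\{n:S_n>y\}.
\]

For a distribution function $H$, let $\overline H=1-H$, and let the
second-tail distribution $H^s$ be given by
$\overline H^s(y)=\min(1,\int_y^\infty\overline H(t)\,dt)$. A
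distribution $H$ on $\Rp$ with unbounded support is \emph{long-tailed}
if $\overline H(y+1)\sim\overline H(y)$, and \emph{subexponential} if
$\overline{H*H}(y)\sim2\overline H(y)$. We fix a distribution $F$ on
$\Rp$ with finite mean such that $F^s$ is subexponential, and we measure
the tail of a random variable $Y$ by
\[
  \rho(Y)=\limsup_{y\to\infty}\frac{\PP(Y>y)}{\Fs(y)},\qquad
  \rho^s(Y)=\limsup_{y\to\infty}\frac1{\Fs(y)}\int_y^\infty\PP(Y>t)\,dt.
\]
Call a family $\{Y^x\}$ \emph{dominated} if, for some $L\ge1$,
\begin{equation}\label{dom}
  \PP(Y^x>y+L)\le L\Fb(y)\qquad\text{for all $x$ and $y$.}
\end{equation}
Our \emph{standing assumptions}, equivalent to the tail assumptions of
\cite{FKZ}, are that $\{\xi^x\}$ is dominated and that the limit
$c(x)=\lim_{y\to\infty}\overline F^s_x(y)/\Fs(y)$ exists for each $x$.
We also use the following conditions.
\begin{itemize}
\item[(C1)] The measures $n^{-1}\sum_{i=1}^n\PP(X_i\in\cdot)$ converge
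  in total variation to a probability measure $\pi$. We then put
  $C(B)=\int_Bc(x)\,\pi(dx)$ and $C=C({\cal X})$.
\item[(C2)] $S_n/n\to-a$ a.s., for a constant $a\in(0,\infty)$.
\item[(C3)] The centred family $\{\eta^x\}$ is dominated and uniformly
  integrable.
\end{itemize}
The first two are implied by the conditions of the same names in
\cite{FZ}. They hold for every stationary ergodic $X$ with
$-\infty<\EE a_{X_1}<0$. The third holds if $\{\xi^x\}$ is uniformly
integrable, in particular if $\cal X$ is finite. It also holds if the
$F_x$ are translates of one distribution, as in the tandem queue of
\cite[Example 1]{FZ}.

As in \cite{FZ}, we study \eqref{PV} in the form
\begin{equation}\label{prop}
  \lim_{y\to\infty}\frac{\PP(M>y,\,X_{\mu(y)}\in B)}{\Fs(y)}
  =\frac{C(B)}a\qquad\text{for all $B\in\cal B$.}
\end{equation}
By Lemma~\ref{lemlow} below, this is equivalent to its special case
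$B=\cal X$. For real $r$, define
\[
  V(r)=\sup_{n\ge0}(A_n+rn),\qquad \ell(r)=\rho(V(r))\in[0,\infty].
\]
The function $\ell$ is nondecreasing, and it involves the family
$\{F_x\}$ only through its means.

\begin{thm}\label{thbd}
Under (C1)--(C3),
\begin{equation}\label{bounds}
  \frac Ca+\ell(0-)\le\rho(M)\le\frac Ca+\ell(0+).
\end{equation}
If, moreover, $\ell(0-)=\ell(0+)$ and the upper limit defining $\ell(r)$
is a limit for each $r<0$, then $\PP(M>y)/\Fs(y)\to C/a+\ell(0)$.
\end{thm}

\begin{thm}\label{thiff}
Under (C1)--(C3), the following are equivalent.
\begin{itemize}\itemsep0pt
\item[(a)] $\ell(0+)=0$.
\item[(b)] The relation \eqref{prop} holds for every family $\{F_x\}$
  which has the given means $a_x$ and weights $c(x)$ and satisfies the
  standing assumptions, (C2) and (C3).
\item[(c)] The relation \eqref{prop} holds for the increments
  $\xi_n+\theta_n$ whenever $\{\theta_n\}$ is an i.i.d.\ sequence,
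  independent of all else, with $\EE\theta_1=0$ and $\theta_1\le1$.
\end{itemize}
\end{thm}

\begin{rem}
Let $r^*=\sup\{r<a:\ell(r)=0\}$, and consider the walk $S_n+rn$. By
these theorems, \eqref{prop}, with $a-r$ in place of $a$, is true for
all $r<r^*$ and false for all $r\in(r^*,a)$.
\end{rem}

\begin{rem}
The means are bounded above by some $\bar a>0$, so for $r>0$
\[
  \PP(V(r)>y)\le\sum_{n\ge y/(\bar a+r)}\PP(A_n>-rn).
\]
Hence (a) holds for every $F$ if, for one $r>0$, the probabilities
$\PP(A_n>-rn)$ decay exponentially.
\end{rem}

\begin{rem}
Without (C3) the mean path carries too little information. Take
${\cal X}=\{0,2,3,\dots\}$ and let $F_0$ be a translate of $F$ with mean
$-1$. For $x\ge2$, let $\xi^x=1-2x$ with probability $1/x$ and $\xi^x=1$
otherwise. Let $X$ spend $X_1\ge2$ steps in its initial state and then
stay at $0$. Then $A_n=-n$, whereas $\PP(M>y)\ge\PP(X_1>y)/4$, which may
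decay arbitrarily slowly.
\end{rem}

The upper bound does survive without (C3) if we use the truncated means
$a_x^\beta=\EE\max(\xi^x,-\beta)$ of \cite{FKZ}. For $\beta>0$, let
$V^\beta=\sup_{n\ge0}\sum_{i=1}^n(a^\beta_{X_i}+1/\beta)$.

\begin{thm}\label{thgen}
Under (C1) and (C2), $\rho(M)\le C/a+\inf_\beta\rho(V^\beta)$. If the
infimum is zero, then \eqref{prop} holds.
\end{thm}

This contains \cite[Theorem 2]{FZ}, where $V^\beta=0$ for large $\beta$.

We turn to the \emph{regenerative case}. By this we mean that random
times $0\le T_0<T_1<\cdots$ cut $X$ into independent cycles, numbered
$k=0,1,\dots$, of lengths $\tau_0=T_0$ and $\tau_k=T_k-T_{k-1}$; that
the cycles with $k\ge1$ are identically distributed and $\tau=\tau_1$
has finite mean; and that
\[
  a=-\int a_x\,\pi(dx)\in(0,\infty),\qquad\text{where}\quad
  \pi(B)=\frac1{\EE\tau}\,\EE\sum_{i=T_0+1}^{T_1}\II(X_i\in B).
\]
Then (C1) and (C2) hold \cite{FZ,FKZ}. Let $U_k(r)\ge0$ be the largest
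partial sum of the terms $a_{X_i}+r$ from the start of cycle $k$ to a
point within it, the empty sum included. Let
$\kappa=\lim_{\beta\to\infty}\sup_xa_x^\beta$.

\begin{thm}\label{threg}
Consider the regenerative case.
\begin{itemize}\itemsep0pt
\item[(i)] $\ell(0+)=0$ if and only if
  $\rho(U_0(r))+\rho^s(U_1(r))\to0$ as $r\downarrow0$.
\item[(ii)] Whether or not (C3) holds, \eqref{prop} is true if
  $\kappa<0$, or if $\kappa\ge0$ and
  \begin{equation}\label{new}
    \lim_{b\downarrow\kappa}\bigl(\rho(b\tau_0)+\rho^s(b\tau)\bigr)=0.
  \end{equation}
\item[(iii)] Given any $F$, any $\kappa\ge0$ and any distributions of
  $\tau_0$ and $\tau$ which violate \eqref{new}, there is a two-state
  model with these characteristics for which \eqref{prop} is false.
\end{itemize}
\end{thm}

\begin{rem}
Since \eqref{old} implies \eqref{new}, part (ii) contains
\cite[Theorem 2.2]{FKZ} and \cite[Theorems 3 and 4]{FZ}. The implication
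is strict: take $\kappa=0$, $\tau_0=0$ and
$\PP(\tau>y)\sim\Fb(y)\sim y^{-\alpha}$, for which
$\rho^s(b\tau)=b^\alpha$. The condition in part (i) involves only the
rise of the perturbed mean path within a cycle, and is compatible with
any distribution of $\tau$ with finite mean.
\end{rem}

It remains to consider an individual model with
$\ell(0-)=0<\ell(0+)$. In general no finite number of moments can decide
this case.

\begin{thm}\label{thno}
Let $\Fs(y)=\exp(-y/\log y)$ for large $y$. Let ${\cal X}=\{0,1\}$ and
$X_n=\II(n\le\tau_0)$, and let $F_0$ be a translate of $F$ with negative
mean. For any two distinct distributions on $[1,2]$, the finite random
variable $\tau_0$ can be so chosen that \eqref{prop} is true when $F_1$
is one of them and false when $F_1$ is the other.
\end{thm}

For power tails, by contrast, two moments are enough. We assume the
following strengthening of (C3).
\begin{itemize}
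\item[(C4)] $\Fb$ is regularly varying with index $-\alpha<-1$ and, for
  some $L$, all $x$ and all $s\ge0$,
  \[
    L^{-1}\Fb(s)\le\PP(\eta^x>s)\le\PP(|\eta^x|>s)\le L\Fb(s).
  \]
\end{itemize}
Let $b_n=\min\{s\ge1:2Ln\Fb(s)\le1\}$ and
\[
  v_n(x)=\begin{cases}
    0,&\alpha<2,\\
    \EE\min((\eta^x)^2,b_n^2),&\alpha=2,\\
    \EE(\eta^x)^2,&\alpha>2.
  \end{cases}
\]
With i.i.d.\ standard normal variables $N_i$ independent of $X$, define
\[
  \MN=\sup_{n\ge0}\Bigl(A_n+\sum_{i=1}^n\sqrt{v_i(X_i)}\,N_i\Bigr),\qquad
  J(y)=\min\Bigl(1,\ \sum_{n\ge1}\Fb\bigl(y-\sup_{m\ge n}A_m\bigr)\Bigr).
\]
The next result makes no assumption at all on $X$.

\begin{thm}\label{thtwo}
Under (C4) there is a constant $K$, depending only on $F$ and $L$, such
that, for all $y>0$, a.s.,
\[
  K^{-1}\le\frac{\PP(M>y\mid X)}{\PP(\MN>y\mid X)+J(y)}\le K.
\]
\end{thm}

\begin{thm}\label{thexact}
Under (C1), (C2) and (C4), the relation \eqref{prop} holds if and only
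if, as $y\to\infty$,
\begin{equation}\label{exact}
  \PP(\MN>y)=o(\Fs(y))\qquad\text{and}\qquad \EE J(y)\sim\Fs(y)/a.
\end{equation}
In the regenerative case with $\EE\tau_0<\infty$, the first of these
conditions implies the second. In particular, in that case and for
$\alpha<2$, \eqref{prop} holds if and only if $\ell(0)=0$.
\end{thm}

\begin{example}
Let $\Fb(y)=\min(1,y^{-\alpha})$ for $y>0$, with $\alpha\ne2$, and let
$X_n=\II(n\le\tau_0)$. Let $F_1$ and $F_0$ be the translates of $F$ with
means $0$ and $-a$. The second condition in \eqref{exact} reads
$\EE\min(1,\tau_0y^{-\alpha})=o(y^{1-\alpha})$, that is,
$\PP(\tau_0>n)=o(n^{-(\alpha-1)/\alpha})$. The first is automatic for
$\alpha<2$. For $\alpha>2$ it amounts to
$\PP(\sqrt{\tau_0}\,N_1>y)=o(y^{1-\alpha})$, that is, to
$\PP(\tau_0>n)=o(n^{-(\alpha-1)/2})$. Thus \eqref{prop} holds precisely
when
\[
  \PP(\tau_0>n)=o\bigl(n^{-(\alpha-1)/\min(\alpha,2)}\bigr),
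\]
whereas \eqref{old} asks for $\PP(\tau_0>n)=o(n^{-(\alpha-1)})$.
\end{example}

\begin{rem}
Let $X$ be stationary and ergodic with $-\infty<\EE a_{X_1}<0$, and let
$W_0=0$, $W_n=\max(0,W_{n-1}+\xi_n)$. Then $\PP(W_n>y)$ increases to the
tail of the maximum of the walk modulated by the time reversal of $X$.
The above criteria, applied to the reversed process, are therefore also
criteria for the stationary waiting time.
\end{rem}

\section{Useful Properties}
\label{sec:properties}

The facts below are standard, or follow from standard facts as
indicated. A general reference for the first four is \cite{Book}. For a
sequence $\{\psi_n\}$ we write $M^\psi=\sup_{n\ge0}\sum_{i=1}^n\psi_i$.

\begin{property}\label{p:lt}
The distribution $F^s$ is long-tailed. Hence $\rho$ and $\rho^s$ are
unaffected by adding a constant, $\Fb(y)=o(\Fs(y))$,
$e^{-sy}=o(\Fs(y))$ for $s>0$, and
$\sum_{n\ge1}\Fb(y+u+dn)\sim\Fs(y)/d$ for $d>0$ and real $u$.
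\end{property}

\begin{property}\label{p:conv}
Let $Y_1,Y_2\ge0$ be independent, with $\rho(Y_i)<\infty$. Then
$\rho(Y_1+Y_2)\le\rho(Y_1)+\rho(Y_2)$ and
\[
  \lim_{z\to\infty}\limsup_{y\to\infty}
  \frac{\PP(Y_1+Y_2>y,\,Y_1>z)}{\Fs(y)}\le\rho(Y_1).
\]
\end{property}

Indeed, on enlarging $Y_i$ we may suppose that
$\PP(Y_i>y)\sim l_i\Fs(y)$, with any $l_i>\rho(Y_i)$. Such tails add
under convolution. The displayed probability equals
$\PP(Y_1\II(Y_1>z)+Y_2>y)-\PP(Y_1\le z)\PP(Y_2>y)$, and so is equivalent
to $(l_1+l_2\PP(Y_1>z))\Fs(y)$.

\begin{property}[\cite{Ver}; see {\cite[Section 3]{AF}} for the second
assertion]\label{p:ver}
Let $\{\psi_n\}$ be i.i.d.\ with mean $-g\in(-\infty,0)$ and
distribution $H$, where $H^s$ is subexponential. Then
$\PP(M^\psi>y)\sim\overline H^s(y)/g$ and
\[
  \PP(M^\psi>y,\ \psi_n\le y+gn\text{ for all }n)=o(\overline H^s(y)).
\]
\end{property}

\begin{property}\label{p:ver2}
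For any i.i.d.\ sequence $\{\gamma_n\}$ with mean $-g\in(-\infty,0)$, we
have $\rho(M^\gamma)\le\rho^s(\gamma_1)/g$.
\end{property}

To see this, let $\rho^s(\gamma_1)<\infty$ and put
$\overline H(t)=\min(1,\PP(\gamma_1>t)+\eps\Fb(t))$. The ratio
$\overline H^s/\Fs$ is bounded away from $0$ and $\infty$. As
$h\overline H(y)\le\overline H^s(y-h)$ for each $h>0$ and large $y$, we
get $\overline H(y)=o(\overline H^s(y))$. Thus $H^s$ is long-tailed and
of the same order as $F^s$, and hence subexponential \cite{Kl}. Apply
Property~\ref{p:ver} to $H$, which dominates the distribution of
$\gamma_1$, and let $\eps\to0$.

\begin{property}\label{p:lln}
Under (C3), $\EE(|S_n-A_n|\mid X)/n\to0$ uniformly in $X$. If also (C2)
holds, then $A_n/n\to-a$ a.s., so that $V(r)<\infty$ a.s.\ for $r<a$.
\end{property}

The first statement is the weak law for uniformly integrable summands.
The second follows on comparing it with (C2) for a fixed realisation of
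$X$.

\begin{property}\label{p:mom}
Let $Y_1,\dots,Y_n$ be independent, with sum $Y$, and let $q>1$. If the
$Y_i$ are centred, then
\[
  \EE\max_i|Y_i|\le4\EE|Y|,\qquad
  \|Y\|_q\le K_q\bigl(\EE|Y|+\|\max_i|Y_i|\,\|_q\bigr)
\]
(by the inequalities of L\'evy and Hoffmann-J{\o}rgensen; see
\cite[Theorem 6.20]{LT}). If the $Y_i$ are nonnegative, then
$\EE Y^q\le K_q((\EE Y)^q+\sum_i\EE Y_i^q)$ (Rosenthal's inequality).
Here $K_q$ depends only on $q$.
\end{property}

\begin{property}[Sakhanenko \cite{Sa}]\label{p:sak}
Let $p>2$. Independent centred variables $Y_1,\dots,Y_n$ with finite
$p$th moments can be coupled with independent centred normal variables
$Y_1',\dots,Y_n'$ of the same variances in such a way that
\[
  \EE\max_{m\le n}\Bigl|\sum_{i\le m}(Y_i-Y_i')\Bigr|^p
  \le K_p\sum_{i\le n}\EE|Y_i|^p,
\]
where $K_p$ depends only on $p$.
\end{property}

The last property collects consequences of Potter's bounds and
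Karamata's theorem \cite{BGT}, together with the regular variation of
$b_n$ with index $1/\alpha$.

\begin{property}\label{p:rv}
Assume (C4). For $s\ge1$, $0<\theta\le1$ and $q>0$, and with constants
$K$ depending only on $F$, $L$ and $q$,
\begin{gather*}
  K^{-1}\le n\Fb(b_n)\le1,\qquad \sum_{i\le n}b_i^q/i\le Kb_n^q,\qquad
  \sum_{j\ge0:\,2^j\le n}b_{2^{j+1}}\le Kb_n,\\
  \Fb(\theta s)\le K\theta^{-2\alpha}\Fb(s),\qquad
  \sum_{k\ge0}\Fb(2^ks)\le K\Fb(s),\\
  \EE(|\eta^x|^q;|\eta^x|>s)\le Ks^q\Fb(s)\quad(q<\alpha),\qquad
  \EE(|\eta^x|^q;|\eta^x|\le s)\le Ks^q\Fb(s)\quad(q>\alpha).
\end{gather*}
In particular,
\begin{equation}\label{bn}
  (b_n/s)^{2\alpha}\le Kn\Fb(s)\qquad\text{for $s\ge b_n$.}
\end{equation}
\end{property}

\section{Proofs}
\label{sec:proofs}

Lemmas~\ref{lemsum}--\ref{lemup} assume (C1) and (C2). Let $L$ be a
constant for which $\{\xi^x\}$ satisfies \eqref{dom}, and put
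$\overline G(y)=\min(1,L\Fb(y-L))$. Then $\Fb_x\le\overline G$ and
$\overline G^s(y)\sim L\Fs(y)$. Take i.i.d.\ uniform variables
$\omega_n$, independent of $X$, and use quantile functions to define
$\xi_n=F_{X_n}^{-1}(\omega_n)$ and $\zeta_n=G^{-1}(\omega_n)$. Thus
$\xi_n\le\zeta_n$ and $\zeta_n>0$.

For $0<\eps<a$ and $R>0$, consider the event that the walk with its
$n$th step deleted behaves typically:
\[
  D_n=\bigl\{|S_m-\xi_n\II(m\ge n)+am|\le R+\eps m
  \ \text{ for all $m\ge0$}\bigr\}.
\]
By (C2), $|S_m+am|+\max_{i\le m}|\xi_i|=o(m)$ a.s. We may therefore fix
$R=R(\eps)$ such that $\PP(D_n)\ge1-\eps$ for all $n$. The event $D_n$
is determined by $X$ and $\{\omega_i\}_{i\ne n}$.

\begin{lem}\label{lemsum}
For $B\in\cal B$, $d>0$ and real $u$,
\[
  \lim_{y\to\infty}\frac1{\Fs(y)}\sum_{n\ge1}
  \PP(X_n\in B,\,\xi_n>y+u+dn)=\frac{C(B)}d.
\]
\end{lem}

\begin{proof}
Let $f_n(x)=\II(x\in B)\Fb_x(y+u+dn)$ and $h_n=\overline G(y+u+dn)$.
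Both decrease in $n$, $f_n\le h_n$, and the sum in question is
$\sum_n\EE f_n(X_n)$. Comparison of sums with integrals and bounded
convergence give $\sum_n\int f_n\,d\pi=(C(B)/d+o(1))\Fs(y)$.

Fix $\theta\in(0,1)$ and put $n_k=\lfloor(1+\theta)^k\rfloor$,
$I_k=(n_k,n_{k+1}]$ and $l_k=n_{k+1}-n_k$. For all $k$ beyond some $k_0$
independent of $y$, we have $l_k\le(1+2\theta)l_{k-1}$ and, by (C1) and
monotonicity,
\[
  l_k\Bigl(\int f_{n_{k+1}}\,d\pi-\theta h_{n_k}\Bigr)
  \le\sum_{n\in I_k}\EE f_n(X_n)
  \le l_k\Bigl(\int f_{n_k}\,d\pi+\theta h_{n_k}\Bigr).
\]
Further, $l_kf_{n_k}\le(1+2\theta)\sum_{n\in I_{k-1}}f_n$, likewise for
$h$, and $(1+2\theta)l_kf_{n_{k+1}}\ge\sum_{n\in I_{k+1}}f_n$. Any fixed
number of terms contributes $o(\Fs(y))$. Summing over $k$, we obtain
\[
  \Bigl|\sum_n\EE f_n(X_n)-\sum_n\int f_n\,d\pi\Bigr|
  \le5\theta\sum_nh_n+o(\Fs(y)).
\]
Since $\sum_nh_n\sim L\Fs(y)/d$, it remains to let $\theta\to0$.
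\end{proof}

The next lemma is a localised form of \cite[Theorem 1 and Lemma 1]{FZ}.

\begin{lem}\label{lemlow}
For $B\in\cal B$ and any event $\Gamma$ determined by $X$,
\begin{equation}\label{low}
  \liminf_{y\to\infty}\frac{\PP(M>y,\,X_{\mu(y)}\in B,\,\Gamma)}{\Fs(y)}
  \ge\frac{C(B)-L\PP(\overline\Gamma)}a.
\end{equation}
Consequently \eqref{prop} is equivalent to $\rho(M)\le C/a$. Moreover,
for any a.s.\ finite function $V$ of $X$,
\begin{equation}\label{split}
  \PP(M>y)\ge(C/a+o(1))\Fs(y)+\PP(M>y,\,V>y).
\end{equation}
\end{lem}

\begin{proof}
Let $y>R$ and $y_n=y+R+(a+\eps)n$. On the event
$\Gamma\cap D_n\cap\{X_n\in B,\,\xi_n>y_n\}$ we have $\mu(y)=n$, so
these events are disjoint. As $\zeta_n$ is independent of
$\Gamma\cap D_n$, the $n$th of them has probability at least
\[
  \PP(X_n\in B,\,\xi_n>y_n)-(\eps+\PP(\overline\Gamma))\overline G(y_n).
\]
Sum over $n$, apply Lemma~\ref{lemsum} and let $\eps\to0$ to get
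\eqref{low}. If $\rho(M)\le C/a$, then \eqref{prop} follows from
\eqref{low} for $B$ and for its complement, with $\Gamma$ the sure
event. The converse is trivial. For \eqref{split}, take $B=\cal X$ and
$\Gamma=\{V\le z\}$, and let $z\to\infty$.
\end{proof}

For the matching upper bound we combine two earlier devices: the
splitting of increments from \cite[proof of Theorem 3]{FZ} and
\cite[Proposition 2.1]{FKZ}, and the location of the big jump by means
of an i.i.d.\ majorant, from \cite{BF} and \cite[Lemma 2]{FZ}.

\begin{lem}\label{lemup}
Let $f$ be a measurable function on $\cal X$ such that
$\{\xi^x-f(x)\}$ is dominated and
$\sup_x\EE\max(\xi^x-f(x),-\beta)<0$ for some $\beta>0$. Put
$V=\sup_{n\ge0}\sum_{i=1}^nf(X_i)$. Then, for any event $\Gamma$
determined by $X$,
\[
  \rho(M\II(\Gamma))\le C/a+\rho(V\II(\Gamma)).
\]
\end{lem}

\begin{proof}
We may assume that $\rho(V\II(\Gamma))<\infty$ and that $L$ serves for
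both dominated families. Then $\chi_n=\max(\xi_n-f(X_n),-\beta)$
satisfies $\chi_n\le\zeta_n$ and $\EE(\chi_n\mid X)\le-2\delta$ for some
$\delta>0$. Put $p=\overline G(u)$ and
$h=1+\EE(\zeta_1\mid\zeta_1>u)$, where $u>0$ is so large that
$p(h+\beta)\le\delta$. Define
\[
  \psi_n=(\zeta_n-h)\II(\zeta_n>u),\qquad
  \phi_n=\chi_n\II(\zeta_n\le u)+h\II(\zeta_n>u),
\]
so that $\xi_n\le f(X_n)+\phi_n+\psi_n$.

Given $X$, the $\phi_n$ are independent, lie in $[-\beta,h]$ and have
means at most $-\delta$. Hence $\exp(s\sum_{i\le n}\phi_i)$ is a
supermartingale for some nonrandom $s>0$, and
$\PP(M^\phi>y\mid X)\le e^{-sy}$. By Property~\ref{p:conv}, the variable
$Y=V\II(\Gamma)+M^\phi$ satisfies $\rho(Y)\le\rho(V\II(\Gamma))$.

The $\psi_n$ are i.i.d., with mean $-p$ and second tail equivalent to
$L\Fs$. Condition on $X$, on the infinite set $\{n:\zeta_n>u\}$, and on
the $\omega_n$ with $n$ outside this set. This fixes $Y$, while the
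successive $\psi_n$ along the set are i.i.d.\ with a distribution which
does not depend on the conditioning. Thus $M^\psi$ is independent of
$Y$. As $M\le Y+M^\psi$ on $\Gamma$, for any $z>0$
\begin{equation}\label{twoterms}
  \PP(M>y,\,\Gamma)\le\PP(M>y,\,M^\psi>y-z)+\PP(Y+M^\psi>y,\,Y>z).
\end{equation}
If $y>R$, then $\xi_n>y-R+(a-\eps)n$ on $D_n\cap\{M>y\}$. Also $\psi_n$
is independent of $D_n$. By Property~\ref{p:ver}, the first term on the
right of \eqref{twoterms} is therefore at most
\begin{align*}
  &\sum_n\PP(M>y,\,\psi_n>y-z+pn)+o(\Fs(y))\\
  &\quad\le\sum_n\PP(\xi_n>y-R+(a-\eps)n)
   +\eps\sum_n\PP(\psi_n>y-z+pn)+o(\Fs(y))\\
  &\quad=\Bigl(\frac C{a-\eps}+\frac{\eps L}p+o(1)\Bigr)\Fs(y).
\end{align*}
Let $\eps\to0$. Then let $z\to\infty$ and apply Property~\ref{p:conv} to
the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thbd}]
For $r>0$, (C3) allows us to take $f(x)=a_x+r$ in Lemma~\ref{lemup}.
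This gives $\rho(M)\le C/a+\ell(r)$.

Now let $r<0$. On $\{V(r)>y\}$ let $\nu$ be the first $n$ with
$A_n+rn>y$. This time is determined by $X$, and $\nu\ge y/\bar a$, where
$\bar a>0$ is an upper bound for the $a_x$. By Property~\ref{p:lln},
\[
  \PP(M>y\mid X)\ge\PP(S_\nu-A_\nu\ge r\nu\mid X)\ge1-o(1)
\]
uniformly on this event. Hence \eqref{split} yields
\[
  \PP(M>y)\ge(C/a+o(1))\Fs(y)+(1-o(1))\PP(V(r)>y).
\]
Both assertions follow on letting $r\to0$ from either side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thiff}]
All the families in (b) share the function $\ell$ and, by
Property~\ref{p:lln}, the constant $a$. So (a) implies (b), by
Theorem~\ref{thbd} and Lemma~\ref{lemlow}. The perturbation in (c)
preserves the means, domination, (C2) and (C3). It also preserves
$c(x)$, because $\EE\overline F^s_x(y-\theta_1)/\Fs(y)\to c(x)$ by
bounded convergence. So (b) implies (c).

Suppose that (a) fails, say $\ell(0+)>\delta>0$. We construct a centred
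perturbation which, on each of a sequence of time scales, acts as a
small positive drift. Let $r_j=2^{-j}$ and
$\theta_n=\sum_{j\ge1}\theta_n^{(j)}$, where the $\theta_n^{(j)}$ are
independent of each other and of all else, and
\[
  \PP(\theta_n^{(j)}=r_j)=1-p_j,\qquad
  \PP(\theta_n^{(j)}=r_j-r_j/p_j)=p_j.
\]
Whatever the $p_j\in(0,1)$, we have $\EE\theta_n^{(j)}=0$ and
$\EE|\theta_n^{(j)}|\le2r_j$. Thus $\EE\theta_n=0$ and $\theta_n\le1$.

We choose $y_j$, $n_j$ and $p_j$ recursively, starting from $n_0=0$.
Given $p_1,\dots,p_{j-1}$, take $y_j\ge j$ such that
$\PP(V(r_j)>y_j)>\delta\Fs(y_j)$, and so large that
\begin{equation}\label{coarse}
  \PP\Bigl(S_n-A_n+\sum_{k<j}\sum_{i\le n}\theta_i^{(k)}\ge-r_jn
  \Bigm|X\Bigr)\ge\frac34\qquad\text{for all }n\ge\frac{y_j}{\bar a+1}.
\end{equation}
This is possible because $\ell(r_j)>\delta$, by Property~\ref{p:lln} and
by the weak law of large numbers. Let $\nu_j=\min\{n:A_n+r_jn>y_j\}$.
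Take $n_j>n_{j-1}$ with $\PP(\nu_j\le n_j)>\delta\Fs(y_j)$, and put
$p_j=2^{-j-2}/n_j$.

With probability at least $1-n_j\sum_{k\ge j}p_k\ge3/4$, we have
$\sum_{k\ge j}\theta_i^{(k)}=2r_j$ for all $i\le n_j$. Combine this with
\eqref{coarse} at $n=\nu_j\ge y_j/(\bar a+1)$. On $\{\nu_j\le n_j\}$,
with conditional probability at least $1/2$ given $X$, the perturbed
walk at time $\nu_j$ is at least $A_{\nu_j}+r_j\nu_j>y_j$. For large $j$
the event $\{\nu_j\le n_j\}$ is contained in $\{V(a/2)>y_j\}$. Applying
\eqref{split} with $V=V(a/2)$ to the maximum $M'$ of the perturbed walk,
we get $\rho(M')\ge C/a+\delta/2$. Thus (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgen}]
The function $f(x)=a_x^\beta+1/\beta$ is bounded, so $\{\xi^x-f(x)\}$ is
dominated. With $\beta'=\beta+\sup|f|$ we have
$\max(\xi^x-f(x),-\beta')\le\max(\xi^x,-\beta)-f(x)$, and the right side
has mean $-1/\beta$. Now use Lemmas~\ref{lemup} and \ref{lemlow}.
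\end{proof}

For the regenerative case we need one more lemma. Its upper bound uses
the construction of \cite[Lemma 3]{FZ}; compare also \cite{ASS,PZ}.

\begin{lem}\label{lemcyc}
Let the pairs $(Z_k,U_k)$ of real random variables be independent for
$k\ge0$ and identically distributed for $k\ge1$, with
$U_k\ge\max(0,Z_k)$, $\EE U_1<\infty$ and $\EE Z_1=-g\in(-\infty,0)$.
Then $V=\sup_{k\ge0}(Z_0+\dots+Z_{k-1}+U_k)$ satisfies
\[
  \max\bigl(\rho(U_0),\rho^s(U_1)/g\bigr)\le\rho(V)
  \le\rho(U_0)+\rho^s(U_1)/g.
\]
\end{lem}

\begin{proof}
For $z>0$ and $k\ge1$ let $\gamma_k=\max(Z_k,U_k-z)\le U_k$. Then
$V\le U_0+z+M^\gamma$, and $\EE\gamma_1\to-g$ as $z\to\infty$. So $V$ is
a.s.\ finite, and Properties~\ref{p:conv} and \ref{p:ver2} give the
upper bound.

Clearly $V\ge U_0$. Given $\eps>0$, choose $z$ such that
$\PP(Z_0+\dots+Z_{k-1}\ge-z-(g+\eps)k)\ge1-\eps$ for all $k$.
Decomposing $\{V>y\}$ according to the first term of the supremum which
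exceeds $y$, we find
\[
  \PP(V>y)\ge\bigl(1-\eps-\PP(V>y)\bigr)
  \sum_{k\ge1}\PP(U_1>y+z+(g+\eps)k).
\]
Hence $\rho(V)\ge(1-\eps)\rho^s(U_1)/(g+\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threg}]
(i) For $0<r<a$, apply Lemma~\ref{lemcyc} to the cycle sums and cycle
maxima of the terms $a_{X_i}+r$. Here $V=V(r)$ and $g=(a-r)\EE\tau$.

(ii) If $\kappa<0$, then $V^\beta=0$ for large $\beta$. Otherwise let
$b>\kappa$. For large $\beta$ the function $a_x^\beta+1/\beta$ is at
most $b$, and its $\pi$-integral is at most $-a/2$. Its cycle maxima are
then at most $b\tau_k$, so Lemma~\ref{lemcyc} gives
$\rho(V^\beta)\le\rho(b\tau_0)+2\rho^s(b\tau)/(a\EE\tau)$. In both cases
Theorem~\ref{thgen} applies.

(iii) Let $X_n=0$ if $n$ is one of the $T_k$, and $X_n=1$ otherwise. Let
$\xi^1\equiv\kappa$, and let $F_0$ be $F$ translated so far to the left
that $a>0$. Then $U_k(r)\ge(\kappa+r)(\tau_k-1)$ for $r>0$, and so
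$\ell(0+)>0$ by (i). Theorem~\ref{thiff} provides a centred perturbation
for which \eqref{prop} fails. As there are only two states, $\kappa$ is
the larger of the two means, and the perturbation does not change it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thno}]
Let $\varphi(y)=y/\log y$. For $i=1,2$, let $\Lambda_i$ be the cumulant
generating function of the $i$th distribution, $S_n^{(i)}$ the
corresponding random walk, and $m_i(n)=\EE\exp\varphi(S_n^{(i)})$. The
function $\Lambda_1-\Lambda_2$ is analytic and not identically zero. We
may thus number the distributions so that
$\Lambda_1(\lambda)-\Lambda_2(\lambda)\ge\lambda^k$ for some $k$ and all
small $\lambda>0$.

For large $n$, $\varphi$ is increasing and concave on $[n,2n]$, with
$|\varphi''|\le1/n$ there. Since $\Lambda_1'$ takes values in $[1,2]$,
some $z\in[n,2n]$ solves $z=n\Lambda_1'(\varphi'(z))$. Put
$\lambda=\varphi'(z)\sim1/\log n$. By concavity,
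\[
  m_2(n)\le\exp\bigl(\varphi(z)-\lambda z+n\Lambda_2(\lambda)\bigr).
\]
After exponential tilting with parameter $\lambda$, the sum $S_n^{(1)}$
has mean $z$ and variance at most $n$. Jensen's inequality under the
tilted measure and Taylor's formula give
\[
  m_1(n)\ge\exp\bigl(\varphi(z)-\lambda z+n\Lambda_1(\lambda)-1\bigr).
\]
Hence $m_1(n)\ge n^3m_2(n)$ for all large $n$.

Let $\tau_0$ be concentrated on the large powers of $2$, with
$\PP(\tau_0=n)$ proportional to $1/(nm_2(n))$. With the $i$th
distribution as $F_1$, we have $C=1$ and $M=S^{(i)}_{\tau_0}+M'$, where
$M'$ is independent of the first term and $\rho(M')=1/a$. Since
$\EE\exp\varphi(S^{(2)}_{\tau_0})<\infty$, we have
$\rho(S^{(2)}_{\tau_0})=0$. So \eqref{prop} holds for $i=2$, by
Property~\ref{p:conv} and Lemma~\ref{lemlow}. If
$\rho(S^{(1)}_{\tau_0})$ were finite, integration by parts would give
\[
  \EE\bigl(\exp\varphi(S^{(1)}_{\tau_0});\,S^{(1)}_{\tau_0}\le2n\bigr)=O(n).
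\]
But the left side is at least $\PP(\tau_0=n)m_1(n)$, which is at least
of order $n^2$ along the powers of $2$. Thus $\rho(M)=\infty$ for $i=1$.
\end{proof}

We now prepare the proof of Theorem~\ref{thtwo}. Until the end of that
proof we assume (C4), we fix a realisation of $X$, and all probabilities
are conditional on it. The letter $K$ stands for constants depending
only on $F$ and $L$, which may change from line to line. Write
$\eta_i=\xi_i-a_{X_i}$, $\tilde S_n=S_n-A_n$, $v_i=v_i(X_i)$ and
$s_n=v_1+\dots+v_n$.

\begin{lem}\label{lempos}
For every finite set $I$ of indices,
$\PP(\sum_{i\in I}\eta_i\ge0)\ge1/K$.
\end{lem}

\begin{proof}
Let $I$ have $n\ge1$ elements, denote the sum by $Y$, and put
$q=(1+\alpha)/2$. By (C4) and Property~\ref{p:rv},
$\PP(\max_I|\eta_i|>b_n)\ge1/K$ and
$\EE\max_I|\eta_i|^q\le b_n^q+Knb_n^q\Fb(b_n)\le Kb_n^q$.
Property~\ref{p:mom} now gives $b_n\le K\EE|Y|$, and then
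$\|Y\|_q\le K\EE|Y|$. The result follows, since
$\EE|Y|=2\EE Y^+\le2\|Y\|_q\,\PP(Y>0)^{1-1/q}$.
\end{proof}

\begin{lem}\label{lemcoup}
The sequence $\{\eta_i\}$ can be constructed together with a standard
Brownian motion $w$ and nonnegative variables $Q_n$, $R_n$ in such a way
that
\[
  |\tilde S_m-w(s)|\le Q_n+R_n\qquad
  \text{for $1\le m\le n$ and $s\in[s_{m-1},s_m]$,}
\]
$\|Q_n\|_{4\alpha}\le Kb_n$, the variable $R_n$ is independent of $w$,
and $\PP(R_n>u)\le Kn\Fb(u)$ for all $u>0$.
\end{lem}

\begin{proof}
Put $p=4\alpha$. Take independent variables $\eta_i'$ and $\eta_i''$,
where $\eta_i'$ has the law of $\eta_i$ given $|\eta_i|\le b_i$, and
$\eta_i''$ has the law of $\eta_i\II(|\eta_i|>b_i)$. Realise $\eta_i$ as
$\eta_i''$ if this is nonzero, and as $\eta_i'$ otherwise. Then
$|\eta_i-\eta_i'|\le2|\eta_i''|$, and we set
$R_n=2\sum_{i\le n}|\eta_i''|$.

By Property~\ref{p:rv}, $\EE|\eta_i''|\le Kb_i/i$, so $\EE R_n\le Kb_n$.
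For $u\ge b_n$, discard the event that some $|\eta_i''|$ with $i\le n$
exceeds $u$, and apply Rosenthal's inequality to the truncated terms.
With \eqref{bn}, this gives
\[
  \PP(R_n>u)\le Ln\Fb(u)+Ku^{-p}\bigl(b_n^p+nu^p\Fb(u)\bigr)\le Kn\Fb(u).
\]
For $u<b_n$ the bound is trivial, as $n\Fb(u)\ge1/K$.

Let $v_i'$ be the variance of $\eta_i'$. Since
$\PP(|\eta_i|>b_i)\le1/(2i)$, Property~\ref{p:rv} gives
\begin{equation}\label{small}
  |\EE\eta_i'|\le Kb_i/i,\qquad \EE|\eta_i'|^p\le Kb_i^p/i,\qquad
  |v_i'-v_i|\le Kb_i^2/i.
\end{equation}
For the last bound, note that in each of the three ranges of $\alpha$
both $v_i'$ and $v_i$ lie within $Kb_i^2/i$ of
$\EE(\eta_i^2;|\eta_i|\le b_i)$.

Apply Property~\ref{p:sak} to the variables $\eta_i'-\EE\eta_i'$,
independently on each block $2^j\le i<2^{j+1}$. On that block the error
has $L^p$ norm at most $Kb_{2^{j+1}}$. We obtain i.i.d.\ standard normal
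$N_i$ with
\[
  \Bigl\|\max_{m\le n}\Bigl|\sum_{i\le m}
  \bigl(\eta_i'-\EE\eta_i'-\sqrt{v_i'}\,N_i\bigr)\Bigr|\,\Bigr\|_p\le Kb_n.
\]
Using further independent randomness, construct a Brownian motion $w$
with $w(s_n)=\sum_{i\le n}\sqrt{v_i}\,N_i$. All this is done
independently of the $\eta_i''$. Let $Q_n$ be the maximum of
$|\sum_{i\le m}\eta_i'-w(s)|$ over $m\le n$ and $s\in[s_{m-1},s_m]$.

Besides the error just bounded, $Q_n$ has three contributions, each
controlled by \eqref{small}. The means contribute at most $Kb_n$. The
Gaussian walk $\sum_{i\le m}(\sqrt{v_i'}-\sqrt{v_i})N_i$ has variance at
most $\sum_{i\le n}|v_i'-v_i|\le Kb_n^2$, so by Doob's inequality its
maximal modulus has $L^p$ norm at most $Kb_n$. Finally, the largest
oscillation of $w$ on the intervals $[s_{m-1},s_m]$, $m\le n$, has $p$th
moment at most $K\sum_{i\le n}v_i^{p/2}\le K\sum_{i\le n}b_i^p/i\le Kb_n^p$.
\end{proof}

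\begin{lem}\label{lemshift}
Let $Y=\max_{n\in I}\max_{s_{n-1}\le s\le s_n}(w(s)-f_n)$, where $I$ is
finite and the constants $f_n$ are at least $t>0$. Then, for
$0\le u\le t/2$ and $z>0$,
\[
  \PP(Y>-u)\le e^{zu/t}\,\PP(Y>0)+e^{-z/8}.
\]
\end{lem}

\begin{proof}
Let $s_*=t^2/z$ and $\Omega=\{\max_{s\le s_*}w(s)\le t/2\}$, so that
$\PP(\overline\Omega)\le e^{-z/8}$. On $\Omega\cap\{Y>-u\}$ the maximum
defining $Y$ is attained after time $s_*$. On this event, therefore, the
value of $Y$ for the shifted path $w(s)+u\min(1,s/s_*)$ is positive. By
the Cameron--Martin formula,
\[
  \PP(Y>0)\ge\EE\Bigl(\exp\Bigl(-\frac{uw(s_*)}{s_*}-\frac{u^2}{2s_*}\Bigr);
  \,\Omega,\,Y>-u\Bigr)\ge e^{-zu/t}\,\PP(\Omega,\,Y>-u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtwo}]
We use the construction of Lemma~\ref{lemcoup} and write $J=J(y)$.

\emph{Step 1: a monotone boundary.} Let $t_n=\inf_{m\ge n}(y-A_m)$,
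which is nondecreasing in $n\ge1$, and let
\[
  E=\{\tilde S_n>t_n\text{ for some }n\},\qquad
  E'=\{w(s)>t_n\text{ for some $n$ and }s\in[s_{n-1},s_n]\}.
\]
Clearly $\{M>y\}\subseteq E$. Conversely, at the first $n$ with
$\tilde S_n>t_n$, take the first $m\ge n$ with $\tilde S_n>y-A_m$. By
Lemma~\ref{lempos}, $\tilde S_m\ge\tilde S_n$ with conditional
probability at least $1/K$, and then $S_m>y$. The same argument applies
to $w$, along finite sets of pairs $(n,s)$ increasing to a dense set.
Hence
\[
  \PP(M>y)\le\PP(E)\le K\PP(M>y),\qquad
  \PP(\MN>y)\le\PP(E')\le2\PP(\MN>y).
\]
The events $H_n=\{\tilde S_{n-1}\ge0,\,\eta_n>t_n\}$ are contained in
$E$. They satisfy $\Fb(t_n)/K\le\PP(H_n)\le L\Fb(t_n)$ and, for
$m\ne n$, $\PP(H_m\cap H_n)\le L^2\Fb(t_m)\Fb(t_n)$. The second moment
method gives $\PP(E)\ge J/K$. It therefore suffices to prove that
\begin{equation}\label{goal}
  \PP(E)\le K(\PP(E')+J),\qquad \PP(E')\le K(\PP(E)+J).
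\end{equation}
We may assume that $J\le J_0$, for a small $J_0>0$ depending only on $F$
and $L$. Then $J=\sum_n\Fb(t_n)$, $t_1\ge1$ and $t_n\to\infty$.

For $k\ge0$ let $I_k=\{n:2^k\le t_n<2^{k+1}\}$. Indices $k$ with empty
$I_k$ are omitted from all sums and unions below. Put $n_k=\max I_k$,
$\lambda_k=n_k\Fb(2^k)$ and
\begin{gather*}
  Y_k=\max_{n\in I_k}\ \max_{s_{n-1}\le s\le s_n}(w(s)-t_n),\qquad
  E_k'=\{Y_k>0\},\qquad g_k=\PP(E_k'),\\
  E_k=\{\tilde S_n>t_n\text{ for some }n\in I_k\}.
\end{gather*}
By Property~\ref{p:rv},
\begin{equation}\label{lam}
  \sum_k\lambda_k\le\sum_n\ \sum_{k:\,2^{k+1}>t_n}\Fb(2^k)\le KJ.
\end{equation}

\emph{Step 2: comparison on one scale.} We show that, for any $\eps>0$,
if $J_0$ is small enough then
\begin{equation}\label{one}
  \PP(E_k\triangle E_k')\le K\lambda_k+\eps g_k\qquad\text{for all $k$.}
\end{equation}
Write $t=2^k$, $n=n_k$, $\lambda=\lambda_k$ and
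$\theta=\lambda^{1/(4\alpha)}$. By \eqref{lam}, $\lambda\le KJ_0$, so we
may assume that $\theta\le1/128$ and $b_n\le t$. Lemma~\ref{lemcoup},
Property~\ref{p:rv} and \eqref{bn} give
\[
  \PP(Q_n>\theta t)\le K\Bigl(\frac{b_n}{\theta t}\Bigr)^{4\alpha}\le K\lambda,
  \quad \PP(R_n>t/128)\le K\lambda,\quad
  \PP(R_n>\theta t)\le K\lambda^{1/2}.
\]
For $0<u\le t/4$, apply Lemma~\ref{lemshift} to $Y_k-u$, with shift $2u$
and $z=8\log(1/\lambda)$. We get
$\PP(Y_k>-u)\le\lambda^{-16u/t}\PP(Y_k>u)+\lambda$, and so
\[
  d(u)\equiv\PP(-u<Y_k\le u)\le(\lambda^{-16u/t}-1)g_k+\lambda.
\]
On $E_k\triangle E_k'$ we have $-(Q_n+R_n)<Y_k\le Q_n+R_n$. Since $R_n$
is independent of $Y_k$,
\begin{align*}
  \PP(E_k\triangle E_k')
  &\le\PP(Q_n>\theta t)+\PP(R_n>t/128)+d(2\theta t)
     +\PP(R_n>\theta t)\,d(t/64)\\
  &\le K\lambda+\bigl(\lambda^{-32\theta}-1+K\lambda^{1/4}\bigr)g_k.
\end{align*}
The coefficient of $g_k$ tends to $0$ with $\lambda$, which proves
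\eqref{one}.

\emph{Step 3: few scales are crossed.} Let
$q_m=\PP(\bigcup_{k\le m}E_k')$ and $\Sigma_m=\sum_{k\le m}g_k$. We show
that, for an absolute constant $K_1$,
\begin{equation}\label{many}
  \Sigma_m\le K_1q_m(1+\Sigma_m).
\end{equation}
Let $E_k^*=E_k'\setminus\bigcup_{i<k}E_i'$. Let $\sigma$ be the infimum
of those $s$ for which $s\in[s_{n-1},s_n]$ and $w(s)>t_n$ for some
$n\in I_k$. This is a stopping time for the right-continuous filtration
of $w$, and $E_k^*$ is determined by time $\sigma$. On $E_k^*$ we have
$w(\sigma)\le2^{k+1}$, by continuity. For fixed $r\le s_{n_k}$, the
event $\{w(r)\ge0\}$ has probability at least $1/2$ and is independent
of the later increments of $w$. The strong Markov property therefore
gives, for $j\ge k+2$,
\[
  \PP(E_k^*\cap E_j')\le2\PP(E_k^*)\PP(Y_j>-2^{k+1})
  \le2\PP(E_k^*)\bigl(e^2g_j+\exp(-2^{j-k}/8)\bigr).
\]
The second inequality is Lemma~\ref{lemshift} with $t=2^j$, $u=2^{k+1}$
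and $z=2^{j-k}$. For $j=k$ and $j=k+1$ we use the bound $\PP(E_k^*)$.
Summation over $k\le j\le m$ yields \eqref{many}.

\emph{Step 4: conclusion.} Call $m\ge0$ \emph{good} if
$q_{m-1}\le1/(2K_1)$, where $q_{-1}=0$. For good $m$, \eqref{many} gives
$\Sigma_{m-1}\le2K_1q_{m-1}$, and hence $\Sigma_m\le(2K_1+1)q_m$. Take
$\eps=1/(4K_1+2)$ in \eqref{one} and use \eqref{lam}. For good $m$ we
obtain
\[
  \Bigl|\PP\Bigl(\bigcup_{k\le m}E_k\Bigr)-q_m\Bigr|\le KJ+q_m/2.
\]
If every $m$ is good, then \eqref{goal} follows on letting $m\to\infty$.
Otherwise the last good $m$ has $q_m>1/(2K_1)$. Then both $\PP(E')$ and
$\PP(E)+KJ$ are at least $1/(4K_1)$, and \eqref{goal} holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thexact}]
Let $\Gamma_z=\{V(a/2)\le z\}$. By Property~\ref{p:lln},
$\PP(\Gamma_z)\to1$ as $z\to\infty$. Consider
\[
  f_1(y)=\PP(M>y\mid X),\qquad f_2(y)=J(y),\qquad f_3(y)=\PP(\MN>y\mid X),
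\]
and put $l_1=C/a$, $l_2=1/a$, $l_3=0$. We claim that the upper and lower
limits, as $y\to\infty$, of $\EE(f_i(y);\Gamma_z)/\Fs(y)$ both tend to
$l_i$ as $z\to\infty$.

For $i=1$ this follows from \eqref{low} and from Lemma~\ref{lemup} with
$f(x)=a_x+a/2$. For $i=2$, Properties~\ref{p:lt} and \ref{p:lln} give
\begin{equation}\label{Jas}
  J(y)/\Fs(y)\to1/a\quad\text{a.s.}
\end{equation}
On $\Gamma_z$ we have $J(y)\le\sum_n\Fb(y-z+an/2)$, so bounded
convergence applies. For $i=3$, note that $v_n(x)\le Kn^{1/2}$; when
$\alpha=2$ this follows from $v_n(x)\le b_n^{1/2}\EE|\eta^x|^{3/2}$. On
$\Gamma_z$, and for $y>z$, we thus have
\[
  f_3(y)\le\sum_n\exp\Bigl(-\frac{(y-z+an/2)^2}{Kn^{3/2}}\Bigr),
\]
which decays faster than any power of $y$. This proves the claim.

It follows that $\EE f_i(y)/\Fs(y)\to l_i$ if and only if
\[
  \Delta_i\equiv\lim_{z\to\infty}\limsup_{y\to\infty}
  \frac{\EE(f_i(y);\overline\Gamma_z)}{\Fs(y)}=0.
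\]
By Theorem~\ref{thtwo}, $\Delta_1=0$ if and only if
$\Delta_2=\Delta_3=0$. In view of Lemma~\ref{lemlow}, this is the
equivalence of \eqref{prop} and \eqref{exact}.

Finally, consider the regenerative case with $\EE\tau_0<\infty$, and
suppose that $\rho(\MN)=0$. As $f_3(y)\ge1/2$ on $\{V(0)>y\}$, we have
$\ell(0)=0$. Let $Z_k$ be the sum of the $a_{X_i}$ over cycle $k$, let
$U_k=U_k(0)$, and let $g=a\EE\tau$. By Lemma~\ref{lemcyc},
$\rho(U_0)=\rho^s(U_1)=0$. The same lemma, applied to the pairs
$(Z_k+g/2,U_k+g/2)$, then shows that
\[
  V^*=\sup_{k\ge0}\bigl(Z_0+\dots+Z_{k-1}+U_k+g(k+1)/2\bigr)
\]
has $\rho(V^*)=0$. By regular variation, $\PP(V^*>y/2)=o(\Fs(y))$, so
this event makes a negligible contribution to $\EE J(y)$. On its
complement,
\[
  \frac{J(y)}{\Fs(y)}\le\sum_{k\ge0}\tau_k\,
  \frac{\Fb(y/2+g(k+1)/2)}{\Fs(y)}.
\]
The $\tau_k$ are uniformly integrable, and their coefficients are
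nonrandom with a sum which is bounded in $y$. The right side is
therefore uniformly integrable, and \eqref{Jas} gives
$\EE J(y)\sim\Fs(y)/a$. The last assertion of the theorem holds because
$\MN=V(0)$ when $\alpha<2$.
\end{proof}

\end{document}
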